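\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd, esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
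\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\im}{Im}

\title[Sharp boundary regularity]{Sharp boundary regularity for Dirichlet minimizing $Q$-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Dirichlet minimizing $Q$-valued functions whose boundary data are continuous, or H\"older continuous with an arbitrary exponent $s\in(0,1]$. On $C^1$ domains and on convex domains of any dimension, minimizers are continuous up to the boundary. For H\"older data their global exponent is the smaller of $s$ and the interior exponent. Hirsch's theorem required $s>\frac12$ and gave an unspecified exponent. On Lipschitz domains we prove continuity up to the boundary in dimensions two and three, with the optimal exponent $\min\{s,1/Q\}$ in the plane. We show that it fails in every dimension $N\ge4$, even for Lipschitz data.
\end{abstract}
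\maketitle

\section*{Introduction}

Almgren \cite{Almgren} developed the theory of $Q$-valued functions as the linear model for branching of area minimizing currents. He proved that minimizers of the Dirichlet energy exist and are H\"older continuous in the interior. We use the account of De Lellis and Spadaro \cite{DS}. De Lellis \cite[section 8, (7)]{DL} asked whether continuity and H\"older continuity of the boundary data are inherited by minimizers up to the boundary.

Zhu \cite{Zhu} proved continuity on the disc. The main general result is due to Hirsch \cite{Hirsch}: on a bounded $C^1$ domain, data in $C^{0,s}$ with $s>\frac12$ give a minimizer in $C^{0,\alpha}(\overline\Omega)$ for some small $\alpha>0$. In the plane he also obtained continuity on Lipschitz domains and, for $s>\frac12$ and $Q>2$, the exponent $1/Q$ in nontangential cones. Later work, such as \cite{DDHM,DZ,DNS}, analyses the special boundary conditions that arise from area minimizing currents with smooth boundary. We know of no result for general data with $s\le\frac12$, for merely continuous data in dimension $N\ge3$, or for Lipschitz domains in dimension $N\ge3$.

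Two exponents enter our statement; both are defined in section \ref{sec:notation}. An \emph{interior exponent} is an $\alpha\in(0,1)$ for which Almgren's interior estimate holds. The number $\beta(\Omega)\in(0,1]$ is the rate of decay of ordinary subharmonic functions at $\partial\Omega$. It equals $1$ if $\Omega$ is $C^1$ or convex, and it exceeds $\frac12$ on planar Lipschitz domains.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain and let $u\in W^{1,2}(\Omega,\A_Q(\R^n))$ be Dirichlet minimizing with trace $g$. Assume at least one of the following:
\begin{itemize}
\item[(a1)] $\Omega$ is $C^1$ or convex;
\item[(a2)] $N\le3$;
\item[(a3)] $Q\le2$ or $n=1$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] if $g$ is continuous, then $u\in C^0(\overline\Omega)$;
\item[(ii)] if $g\in C^{0,s}(\partial\Omega)$ with $0<s\le1$ and $\alpha$ is an interior exponent, then
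\[
\norm{u}_{C^{0,\gamma}(\overline\Omega)}\le C\norm{g}_{C^{0,s}(\partial\Omega)}
\quad\text{whenever } 0<\gamma\le\min\{s,\alpha\},\ \gamma<\beta(\Omega),
\]
with $C$ independent of $u$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $u$ be Dirichlet minimizing in a bounded domain $\Omega$, with trace in $C^{0,s}(\partial\Omega)$, $0<s\le1$.
\begin{itemize}
\item[(i)] If $\Omega$ is $C^1$ or convex, then $u\in C^{0,\min\{s,\alpha\}}(\overline\Omega)$ for every interior exponent $\alpha$. For $Q=2$ one may take $\alpha=\frac12$ in all dimensions.
\item[(ii)] If $\Omega\subset\R^2$ is Lipschitz and $Q\ge2$, then $u\in C^{0,\min\{s,1/Q\}}(\overline\Omega)$.
\end{itemize}
\end{corollary}

Thus nothing is lost at the boundary in these cases. For $n\ge2$ the exponent in (ii) is optimal, since $z\mapsto\sum_{w^Q=z}\pt{w}$ is minimizing in the disc \cite{Almgren,Spadaro} and has Lipschitz boundary values.

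By analogy with harmonic functions one would expect Theorem \ref{thm:main} to hold on every Lipschitz domain. This is false, and the list (a1)--(a3) is close to exhaustive.

\begin{theorem}\label{thm:counter}
There is an absolute constant $K_0$ with the following property. Let $N\ge4$, $Q\ge3$, $n\ge2$ and $\max\{N,Q\}\ge K_0$. Then there are a bounded Lipschitz domain $\Omega\subset\R^N$ with $0\in\partial\Omega$ and a Lipschitz map $g\colon\partial\Omega\to\A_Q(\R^n)$, constant near $0$, such that every Dirichlet minimizer with trace $g$ is discontinuous at $0$.
\end{theorem}

So continuity up to the boundary holds on all Lipschitz domains of $\R^N$, for all $Q$ and $n$, if and only if $N\le3$. In dimension three it already fails on a domain with the exterior cone property (Remark \ref{rem:three}). In particular Wiener's criterion does not extend to $Q$-valued functions. Two questions remain open here. We do not decide the Lipschitz case for the finitely many pairs with $4\le N<K_0$ and $3\le Q<K_0$. Nor do we determine the best interior exponent when $N\ge3$ and $Q\ge3$.

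Hirsch proves decay of the energy at the boundary, and his Example 3.1 shows that this method meets an obstruction at $s=\frac12$. We prove decay of the oscillation instead. A Caccioppoli inequality that sees only the values of $u$ away from the boundary value reduces the problem to a Liouville theorem. This inequality combines a variant of Almgren's retraction \cite[Lemma 3.7]{DS} with hole filling and De Giorgi's iteration. The Liouville theorem starts from the inward domain variations of \cite[Lemma 3.6]{Hirsch}; compare \cite{SU,HL} for harmonic maps. It adds an inequality of Rellich type, in the spirit of \cite{JK}, which is scale invariant exactly when $N=3$. The counterexamples exploit closed curves in $\A_Q(\R^2)$ that permute the points. In high dimensions we prove their stability with Hardy's inequality, as J\"ager and Kaul \cite{JaK} did for the equator map.

Outline of this article: sections \ref{sec:Q} and \ref{sec:notation} collect known facts and notation. Theorem \ref{thm:main} is proved in section \ref{sec:reg} and Theorem \ref{thm:counter} in section \ref{sec:counter}. The appendix contains the Caccioppoli inequality.

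\section{$Q$-valued functions}\label{sec:Q}

The space $\A_Q(\R^n)$ consists of the sums $T=\sum_{i=1}^Q\pt{t_i}$ of Dirac masses, with the metric
\[
\G(S,T)^2=\min_{\sigma}\sum_i\abs{s_i-t_{\sigma(i)}}^2,
\]
the minimum being over permutations. We put $\abs T=\G(T,Q\pt0)$ and $\lambda T=\sum_i\pt{\lambda t_i}$. The least distance between distinct points of $\spt T$ is $\sep(T)$, with $\sep(Q\pt p)=\infty$.

For $u=\sum_i\pt{u_i}\in W^{1,2}(U,\A_Q(\R^n))$ we write $\abs{Du}^2=\sum_i\abs{Du_i}^2$ and $\Dir(u,U)=\int_U\abs{Du}^2$. The map $u$ is \emph{Dirichlet minimizing} in $U$ if $\Dir(u,U)\le\Dir(v,U)$ for all $v\in W^{1,2}$ with $\G(u,v)\in W^{1,2}_0(U)$. On Lipschitz domains this condition on $v$ means equality of traces. Minimality passes to open subsets. Weak convergence means $L^2$ convergence with bounded energies.

We use the following results of \cite{Almgren}, with references to \cite{DS}.
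\begin{itemize}
\item[(F1)] There are Lipschitz maps $\bxi\colon\A_Q(\R^n)\to\R^m$ and $\brho\colon\R^m\to\A_Q(\R^n)$ with $\brho\circ\bxi=\mathrm{id}$, where $m$ and the Lipschitz constants depend only on $Q,n$ (Theorem 2.1).
\item[(F2)] On bounded Lipschitz domains, bounded sequences in $W^{1,2}$ have weakly convergent subsequences, the energy is weakly lower semicontinuous, and every trace is attained by a minimizer (Chapter 2 and Theorem 0.8).
\item[(F3)] There is $\alpha\in(0,1)$ such that minimizers in $B_r\subset\R^N$ satisfy
\begin{equation}\label{eq:interior}
[u]_{C^{0,\alpha}(B_{r/2})}\le C r^{1-\frac N2-\alpha}\Dir(u,B_r)^{1/2}.
\end{equation}
For $N=2$, $Q\ge2$ one can take $\alpha=1/Q$ (Theorems 0.9 and 3.9). For $Q=2$ one can take $\alpha=\frac12$ in every dimension, see \cite[section 2]{KW}.
\item[(F4)] A weak limit of minimizers in $U$ is minimizing in every $U'\Subset U$ (Proposition 3.20).
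\item[(F5)] If $u$ is minimizing, $p\in\R^n$ and $P$ is an orthogonal projection, then $w=(\sum_i\abs{P(u_i-p)}^2)^{1/2}$ satisfies $\Delta w^2=2\sum_i\abs{PDu_i}^2$ (the outer variation, Proposition 3.1). As $\abs{Dw}^2\le\sum_i\abs{PDu_i}^2$, the function $w$ is subharmonic.
\end{itemize}

We also use \emph{splitting}. Let $T=T^1+\dots+T^J$, where the supports of the $T^j$ are at mutual distance greater than $4M$. Each $S$ with $\G(S,T)\le M$ splits as $S^1+\dots+S^J$, where $S^j$ is the part within distance $M$ of $\spt T^j$. For two such points, $\G(S,\tilde S)^2=\sum_j\G(S^j,\tilde S^j)^2$, because a matching that mixes the groups costs more than $2M$. Hence a minimizer $u$ with $\G(u,T)\le M$ is a sum of minimizers $u^j$. Applying (F5) to each of them and adding, we obtain:
\begin{equation}\label{eq:subharm}
\text{if $u$ is minimizing and }\sup\G(u,T)<\tfrac14\sep(T),\text{ then }\G(u,T)\text{ is subharmonic.}
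\end{equation}

\section{General assumptions and notation}\label{sec:notation}

We write $x=(x',x_N)$. For an $L$-Lipschitz function $F\colon\R^{N-1}\to\R$ with $F(0)=0$ we set
\[
d(x)=x_N-F(x'),\qquad \Omega_F=\{d>0\}.
\]
For a bounded Lipschitz domain $\Omega$ we fix $L$ and $R_0$ such that for every $z\in\partial\Omega$, after a rigid motion taking $z$ to $0$, we have $\Omega\cap B_{R_0}=\Omega_{F_z}\cap B_{R_0}$ with $F_z$ of this kind. If $z_k\in\partial\Omega$ and $r_k\to0$, a subsequence of $r_k^{-1}F_{z_k}(r_k\,\cdot)$ converges locally uniformly to some $F$. Under (a1) the limit $F$ is convex; it is linear if $\Omega$ is $C^1$.

An \emph{interior exponent} is any $\alpha\in(0,1)$ for which \eqref{eq:interior} holds. We let $\beta(\Omega)$ be the supremum of the $\beta\in(0,1]$ for which there is $C_\beta$ with
\begin{equation}\label{eq:beta}
\sup_{\Omega\cap B_{\tau r}(z)}w\le C_\beta\,\tau^\beta\sup_{\Omega\cap B_r(z)}w\qquad(0<\tau<1)
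\end{equation}
for all $z\in\partial\Omega$, all $r\le R_0$, and all subharmonic $w\ge0$ in $W^{1,2}(\Omega\cap B_r(z))$ with zero trace on $\partial\Omega\cap B_r(z)$.

We recall the classical barrier. For $a>0$ the cone $\{x_N>-a\abs{x'}\}$ carries a positive homogeneous harmonic function vanishing on its boundary. Its degree $\beta_a\in(0,1)$ tends to $1$ as $a\to0$, and exceeds $\frac12$ if $N=2$. The maximum principle gives \eqref{eq:beta} with $\beta=\beta_a$ whenever $\Omega$ lies, near $z$, in a strictly smaller cone with vertex $z$. This yields $\beta(\Omega)>0$ and the values stated in the introduction. It also shows:
\begin{equation}\label{eq:PL}
\text{a bounded subharmonic $w\ge0$ in $\Omega_F$ with zero trace vanishes.}
\end{equation}

\section{Continuity and H\"older continuity at the boundary}\label{sec:reg}

Theorem \ref{thm:main} follows from a pointwise statement in which the interior exponent plays no role.

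\begin{theorem}\label{thm:point}
Let $\Omega,u,g$ be as in Theorem \ref{thm:main}, let $g$ be bounded, and let $z\in\partial\Omega$.
\begin{itemize}
\item[(i)] If $g$ is continuous at $z$, then $u(x)\to g(z)$ as $x\to z$.
\item[(ii)] If $0<\gamma<\beta(\Omega)$ and $\G(g(y),g(z))\le K\abs{y-z}^\gamma$ on $\partial\Omega$, then
\[
\G(u(x),g(z))\le C(K+\norm g_\infty)\abs{x-z}^\gamma\quad\text{in }\Omega,\qquad C=C(\Omega,Q,n,\gamma).
\]
\end{itemize}
\end{theorem}

The main step is the next proposition, whose proof we postpone to subsection \ref{sub:proof}.

\begin{proposition}\label{prop:key}
Assume (a1), (a2) or (a3). For every $\delta>0$ there is $\theta=\theta(\delta,\Omega,Q,n)\in(0,1)$ with the following property. Let $u$ be minimizing in $\Omega$ with trace $g$, and let $z\in\partial\Omega$, $r\le R_0$, $T\in\A_Q(\R^n)$, $M>0$. If
\[
\G(u,T)\le M\ \text{ in }\Omega\cap B_r(z),\qquad \G(g,T)\le\theta M\ \text{ on }\partial\Omega\cap B_r(z),
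\]
then $\G(u,T)\le\delta M$ in $\Omega\cap B_{\theta r}(z)$.
\end{proposition}

The statement remains true if $\theta$ is decreased.

\begin{proof}[Proof of Theorem \ref{thm:point}]
Put $T=g(z)$ and
\[
\omega(r)=\sup_{\Omega\cap B_r(z)}\G(u,T),\qquad \omega_\partial(r)=\sup_{\partial\Omega\cap B_r(z)}\G(g,T).
\]
Since $\abs u$ is subharmonic, $\omega\le2\norm g_\infty$. Proposition \ref{prop:key} with $\delta=\frac12$ and $M=\omega(r)+\omega_\partial(r)/\theta$ gives
\[
\omega(\theta r)\le\tfrac12\omega(r)+\tfrac1{2\theta}\omega_\partial(r).
\]
Letting $r\to0$ proves (i).

For (ii) fix $\beta>\gamma$ for which \eqref{eq:beta} holds, and then $\tau\in(0,1)$ with $2C_\beta\tau^\beta\le\frac12\tau^\gamma$. Take $\theta$ from Proposition \ref{prop:key} with $\delta=\tau^\gamma$, so small that $\theta\le\tau$ and $(2\sqrt Q+1)\theta\le\frac12\tau^\gamma$. Call $M>0$ \emph{good} if no distance between two points of $\spt T$ lies in $[\theta M,9M]$. We claim that for good $M$ and $r\le R_0$
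\begin{equation}\label{eq:good}
\omega(r)\le M,\quad\omega_\partial(r)\le\theta M\quad\Longrightarrow\quad\omega(\tau r)\le\tau^\gamma M.
\end{equation}
Indeed, being at distance less than $\theta M$ is then an equivalence relation on $\spt T$. Collapse each class to one of its points. This gives $T'$ with $\G(T,T')\le\sqrt Q\theta M\le M$ and $\sep(T')>9M$. In $\Omega\cap B_r(z)$ we have $\G(u,T')\le2M$, so this function is subharmonic by \eqref{eq:subharm}. Applying \eqref{eq:beta} to $(\G(u,T')-(\sqrt Q+1)\theta M)_+$ gives
\[
\omega(\tau r)\le2C_\beta\tau^\beta M+(2\sqrt Q+1)\theta M\le\tau^\gamma M.
\]

Now let $M_0=2\norm g_\infty+KR_0^\gamma/\theta$, which we may assume positive, and $M_j=\tau^{j\gamma}M_0$. Starting from $r_0=R_0$, put $r_{j+1}=\tau r_j$ if $M_j$ is good and $r_{j+1}=\theta r_j$ otherwise. Then $r_j\le\tau^jR_0$, so $\omega_\partial(r_j)\le\theta M_j$. By \eqref{eq:good} and Proposition \ref{prop:key}, induction gives $\omega(r_j)\le M_j$ for all $j$.

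There are at most $Q^2$ distances between points of $\spt T$. Hence at most
\[
J=Q^2\Bigl(1+\frac{\log(9/\theta)}{\log\tau^{-\gamma}}\Bigr)
\]
of the $M_j$ are not good. Therefore $r_j\ge\theta^J\tau^jR_0$, and $\omega(r)\le CM_0r^\gamma$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Part (i) of the theorem follows from Theorem \ref{thm:point}(i) and interior continuity. For (ii) normalize $\norm g_{C^{0,s}}\le1$. Let $x,y\in\Omega$ and choose $z\in\partial\Omega$ with $r:=\dist(x,\partial\Omega)=\abs{x-z}$.

If $\abs{x-y}\ge r/4$, then $\G(u(x),u(y))\le C\abs{x-y}^\gamma$ by Theorem \ref{thm:point}(ii) and the triangle inequality through $g(z)$. Suppose $\abs{x-y}<r/4$. We have $\G(u,g(z))\le Cr^\gamma$ in $B_r(x)$, so \eqref{eq:energy} in the appendix gives $\Dir(u,B_{r/2}(x))\le Cr^{N-2+2\gamma}$. By \eqref{eq:interior},
\[
\G(u(x),u(y))\le Cr^{\gamma-\alpha}\abs{x-y}^\alpha\le C\abs{x-y}^\gamma.
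\]
The corollary follows from (F3) and the values of $\beta(\Omega)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sub:proof}

We first prove a Liouville theorem for constant boundary values, and then argue by compactness.

\subsubsection{A Liouville theorem}
We call $u\in W^{1,2}_{loc}(\R^N,\A_Q(\R^n))$ an \emph{entire minimizer} in $\Omega_F$ with boundary value $T$ if $u$ is bounded, $u=T$ a.e.\ outside $\Omega_F$, and $u$ is minimizing in $\Omega_F\cap B_R$ for every $R$. By \eqref{eq:energy},
\begin{equation}\label{eq:growth}
\Dir(u,B_R)\le CR^{N-2}\qquad\text{for all }R>0.
\end{equation}
In this paragraph constants may depend on $u$ and $F$.

\begin{proposition}\label{prop:liouville}
An entire minimizer is constant if $F$ is convex, or if $N\le3$, or if $\spt T$ is contained in a line.
\end{proposition}

For smooth compactly supported $X\colon\R^N\to\R^N$ and $\varphi\colon\R^N\to\R$ put
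\begin{align*}
\I(X)&=\int\abs{Du}^2\Div X-2\sum_i\langle Du_i,Du_i\,DX\rangle,\\
\Ou(\varphi)&=\int2\varphi\abs{Du}^2+D\varphi\cdot D\abs u^2 .
\end{align*}
Let $B$ be a ball containing both supports. The chain rule and a change of variables give
\begin{equation}\label{eq:expansion}
\Dir\bigl((1-t\varphi)\,u\circ(\mathrm{id}-tX),B\bigr)=\Dir(u,B)+t\bigl(\I(X)-\Ou(\varphi)\bigr)+O(t^2).
\end{equation}
So $\I(X)\ge0$ if $\mathrm{id}-tX$ maps $\R^N\setminus\Omega_F$ into itself for small $t>0$. The variation by $\varphi$ is not admissible, as it changes the boundary value. The next lemma repairs it in the gap opened by an inward translation.

\begin{lemma}\label{lem:rellich}
Let $u$ be an entire minimizer. Let $e\in\R^N$ satisfy $d(x-te)\le d(x)-t$ for all $x$ and all $t\ge0$. Then for $0\le\eta\in C_c^\infty(\R^N)$ and $\lambda\in C^\infty(\R^N)$,
\begin{equation}\label{eq:rellich}
\Ou(\lambda\eta)\le\I(\eta e)+(1+L^2)\abs T^2\int_{\R^{N-1}}(\lambda^2\eta)(x',F(x'))\,dx'.
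\end{equation}
\end{lemma}

\begin{proof}
For small $t>0$ let
\[
v_t(x)=\bigl(1-\lambda(x)\min\{t\eta(x),d(x)_+\}\bigr)\,u(x-t\eta(x)e).
\]
Where $d\le t\eta$ we have $u(x-t\eta e)=T$. So $v_t=T$ outside $\Omega_F$ and $v_t=u$ outside $\spt\eta$, and $v_t$ is a competitor. On $\{d\ge t\eta\}$ it agrees with the map in \eqref{eq:expansion} for $X=\eta e$ and $\varphi=\lambda\eta$. On the layer $\{0<d<t\eta\}$ it equals $(1-\lambda d)T$, so there
\[
\abs{Dv_t}^2\le(1+L^2)\abs T^2\lambda^2+O(t).
\]
The integral of $\lambda^2$ over the layer is $t\int(\lambda^2\eta)(x',F(x'))\,dx'+O(t^2)$. Now use $\Dir(u,B)\le\Dir(v_t,B)$, divide by $t$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
Suppose first that $\spt T$ lies in a line. By (F5) and \eqref{eq:PL}, all values of $u$ lie on that line. Order them as $u_1\le\dots\le u_Q$. These are Sobolev functions. Each is harmonic in $\Omega_F$, since its harmonic replacement in a ball yields a competitor. By \eqref{eq:PL} they are constant.

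If $N=2$, adding a dummy variable produces an entire minimizer in dimension three, because almost every slice of a competitor is a competitor \cite[Lemma 4.1]{Hirsch}. So assume $N\ge3$ and write $r=\abs x$. For $R\ge4$ let $\zeta$ be a radial cutoff that equals $1$ on $\{2\le r\le R\}$, is supported in $\{1\le r\le2R\}$, and satisfies $\abs{D^j\zeta}\le Cr^{-j}$ for $j=1,2$. Put
\[
J(R)=\int\zeta\,r^{2-N}\abs{Du}^2,\qquad \eta=\zeta\,r^{3-N}.
\]
By \eqref{eq:growth}, $J(R)\le C\log R$. By \eqref{eq:growth} and the boundedness of $u$, all terms below that contain derivatives of $\zeta$ are bounded uniformly in $R$.

\emph{Step 1: there is $e$ as in Lemma \ref{lem:rellich} with $\I(\eta e)\le o(\log R)$.} For any $e$ we have
\begin{equation}\label{eq:Ie}
\I(\eta e)=-(N-3)\int\zeta\,r^{2-N}\Bigl(\abs{Du}^2\,\frac{x\cdot e}{r}-2\sum_i\partial_eu_i\cdot\partial_ru_i\Bigr)+O(1).
\end{equation}
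If $N=3$, take $e=e_N$ and we are done.

Let $F$ be convex. Then $\Omega_F$ is star-shaped about $0$, so
\[
0\le\I(-\zeta r^{2-N}x)=-2(N-2)\int\zeta\,r^{2-N}\abs{\partial_ru}^2+O(1).
\]
By the Cauchy--Schwarz inequality, the mixed term in \eqref{eq:Ie} is therefore $O(\sqrt{\log R})$.

Let $p$ be the point of least norm in the closed convex hull of the subgradients of $F$, and put $e=(-p,1)$. Every subgradient $q$ satisfies $q\cdot p\ge0$. Thus $F(x'+tp)\ge F(x')$ for $t\ge0$, which is the condition on $e$. For every $q$ in the convex hull of the subgradients there is $C_q$ with $F(x')\ge q\cdot x'-C_q$. Hence $x\cdot e\ge-\abs{p-q}r-C_q$ on $\Omega_F$. As $q$ can be taken arbitrarily close to $p$, we have $x\cdot e/r\ge-o(1)$ on $\Omega_F$ as $r\to\infty$. Since $Du=0$ outside $\Omega_F$, the first term in \eqref{eq:Ie} is at most $o(\log R)$.

\emph{Step 2: conclusion.} Apply \eqref{eq:rellich} with $\lambda=\epsilon/r$ on $\spt\eta$. Since $r^{2-N}$ is harmonic, $\Ou(\lambda\eta)=2\epsilon J(R)+O(1)$. The boundary integral is at most $C\epsilon^2\log R$. So $\limsup_{R\to\infty}J(R)/\log R\le C\epsilon$ for every $\epsilon>0$, that is, $J(R)=o(\log R)$. By Fubini's theorem
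\[
\int_2^Rt^{2-N}\Dir(u,B_t)\,\frac{dt}t\le J(R)+C,
\]
so $R_j^{2-N}\Dir(u,B_{R_j})\to0$ along some sequence $R_j\to\infty$.

The function $f=\G(u,T)$ vanishes on the cone $\{x_N\le-L\abs{x'}\}$. By Poincar\'e's inequality $\fint_{B_{R_j}}f^2\to0$. For every small $\kappa>0$, Lemma \ref{lem:DG} gives $f\le2\kappa$ in $B_{R_j/2}$ for all large $j$. Hence $f=0$.
\end{proof}

\subsubsection{The compactness argument}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that for some $\delta$ the statement fails for every $\theta=1/k$. Move the boundary point to $0$, dilate the ball of radius $r/k$ to $B_1$, and divide the map by $M$. We obtain minimizers $u_k$ in $\Omega_{F_k}\cap B_k$ and points $T_k$ such that $\G(u_k,T_k)\le1$, the trace of $\G(u_k,T_k)$ on $\partial\Omega_{F_k}\cap B_k$ is at most $1/k$, and $\G(u_k,T_k)>\delta$ somewhere in $B_1$.

\emph{Step 1: normalization.} Join two points of $\spt T_k$ if their distance is at most $4$. The connected groups have diameter at most $4Q$ and mutual distance greater than $4$. Split $u_k$ accordingly. Keep one piece whose distance from its part of $T_k$ exceeds $\delta/\sqrt Q$ somewhere in $B_1$, and translate it in $\R^n$. This can only lower the number of sheets, so (a3) is preserved.

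We keep the notation $u_k,T_k$ for these pieces. Along a subsequence the number of sheets is fixed, $T_k\to T$, and $F_k\to F$ locally uniformly. Put $f_k=\G(u_k,T)$, extended by $0$ outside $\Omega_{F_k}$. For large $k$,
\begin{equation}\label{eq:contra}
f_k\le2,\qquad\sup_{B_1}f_k>\delta':=\frac{\delta}{2\sqrt Q},
\end{equation}
and the traces of $f_k$ on $\partial\Omega_{F_k}\cap B_k$ tend to $0$ uniformly.

By \eqref{eq:energy}, (F3) and (F4), a subsequence of $u_k$ converges locally uniformly in $\Omega_F$ to a map $u$ that is minimizing in every $U\Subset\Omega_F$. Extend $u$ by $T$ and let $f=\G(u,T)$. Then $f_k\to f$ a.e.

\emph{Step 2: $u\in W^{1,2}_{loc}(\R^N)$.} Fix $R$ and a small $\kappa>0$. For large $k$, Lemma \ref{lem:cacc} gives
\[
\int_{B_R}\abs{D(f_k-\kappa)_+}^2+\int_{B_R\cap\{f_k>3\kappa\}}\abs{Du_k}^2\le CR^{N-2},
\]
with $C$ independent of $\kappa$. Let $k\to\infty$. We get $(f-\kappa)_+\in W^{1,2}(B_R)$. By lower semicontinuity on compactly contained subsets, the energy of $u$ in $B_R\cap\{f>3\kappa\}$ is at most $CR^{N-2}$. Now let $\kappa\to0$ and recall that $Du=0$ a.e.\ on $\{f=0\}$. It follows that $u\in W^{1,2}(\Omega_F\cap B_R)$ and that its trace on $\partial\Omega_F$ is $T$.

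\emph{Step 3: $u$ is an entire minimizer.} Let $v$ be a competitor in $\Omega_F\cap B_R$, extended by $u$, and let $w=\bxi\circ v-\bxi\circ u$. For $\tau>0$ put
\[
\chi_\tau=\min\{1,(d/\tau-1)_+\},\qquad v_\tau=\brho(\bxi\circ u+\chi_\tau w).
\]
Then $v_\tau=u$ outside a compact subset of $\Omega_F$, so $\Dir(u,B_R)\le\Dir(v_\tau,B_R)$. Also $v_\tau=v$ on $\{d\ge2\tau\}$. On $S_\tau=B_R\cap\{0<d<2\tau\}$, integration along vertical segments gives $\int_{S_\tau}\abs w^2\le4\tau^2\int_{S_\tau}\abs{Dw}^2$. Hence
\[
\Dir(v_\tau,S_\tau)\le C\int_{S_\tau}\abs{Du}^2+\abs{Dv}^2\longrightarrow0\qquad(\tau\to0),
\]
and $\Dir(u,B_R)\le\Dir(v,B_R)$.

\emph{Step 4.} Under (a1) the function $F$ is convex, and under (a3) $\spt T$ lies in a line. So in all three cases Proposition \ref{prop:liouville} gives $f=0$. Fix a small $\kappa<\delta'/2$. Then $\abs{\{f_k>\kappa\}\cap B_2}\to0$, and Lemma \ref{lem:DG} gives $f_k\le2\kappa$ in $B_1$ for large $k$. This contradicts \eqref{eq:contra}.
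\end{proof}

\section{Discontinuous minimizers in dimension $N\ge4$}\label{sec:counter}

It suffices to treat $\R^n=\R^2=\C$. Indeed, by (F5) and the maximum principle, a minimizer takes its values in any linear subspace that contains the boundary data.

Let $N\ge4$ and write $x'=(x_1,y)$ with $y\in\R^{N-2}$. Put $\phi=\arcsin(x_1/\abs{x'})$, $\phi_0=N^{-1/2}$, and
\[
\ell(x')=\abs{x_1}-\abs y\tan\phi_0,\qquad V=\{x:\ell(x')<0\}=\{\abs\phi<\phi_0\}.
\]
Let $h=h(\phi)$ be the continuous function that equals $0$ for $\phi\le-\phi_0$, equals $1$ for $\phi\ge\phi_0$, and has $h'$ proportional to $(\cos\phi)^{3-N}$ in between. As a function of $x$, it is $0$-homogeneous and harmonic in $V$. Since $\cos t\ge\exp(-t^2)$ on $[-1,1]$,
\begin{equation}\label{eq:Dh}
\abs{Dh}\le2\sqrt N/\abs{x'}.
\end{equation}
In particular $h\in W^{1,2}_{loc}(\R^N)$; this uses $N\ge4$.

Let $\Gamma\colon[0,1]\to\A_Q(\C)$ be a curve of constant speed with $\Gamma(0)=\Gamma(1)=T$. Define $u_0=\Gamma\circ h$, $E_0=\Dir(u_0,B_1)$, and
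\[
\X=\{v\in W^{1,2}(B_1,\A_Q(\C)):\ v=T\text{ a.e.\ in }B_1\setminus V,\ \Dir(v,B_1)\le E_0\}.
\]
This set contains $u_0$ and the constant $T$. We show that a discontinuity occurs if the two can be separated within $\X$.

\begin{proposition}\label{prop:criterion}
Let $\Phi$ be a real functional on $W^{1,2}(B_1,\A_Q(\C))$ that is continuous along weakly convergent sequences. Suppose that some number $c$ strictly between $\Phi(T)$ and $\Phi(u_0)$ is not attained by $\Phi$ on $\X$. Then the conclusion of Theorem \ref{thm:counter} holds on $\Omega=\{x_N>L\ell(x')\}\cap B_1$ for some $L>0$.
\end{proposition}

\begin{proof}
\emph{The data.} For $k\ge3$ let
\begin{gather*}
h_k=\min\Bigl\{1,\frac{(h-1/k)_+}{1-2/k}\Bigr\},\qquad\chi_k=\min\Bigl\{1,\Bigl(k\frac{\abs{x'}}{\abs x}-1\Bigr)_+\Bigr\},\\
G_k=\brho\bigl((1-\chi_k)\bxi(T)+\chi_k\,\bxi(\Gamma\circ h_k)\bigr).
\end{gather*}
The maps $G_k$ are $0$-homogeneous, uniformly bounded, Lipschitz on $\partial B_1$, and converge to $u_0$ a.e. On $\{\abs{x'}<2\abs x/k\}$ we have $\abs{DG_k}\le Ck/\abs x$, so this set contributes $O(k^{3-N})$ to the energy in $B_1$. Elsewhere $\abs{DG_k}\le(1-2/k)^{-1}\abs{Du_0}$. Therefore
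\[
E_k:=\Dir(G_k,B_1)\le E_0+o(1).
\]
The closure of $\{G_k\ne T\}\cap\partial B_1$ is a compact subset of $V$. So we can choose $L_k\ge k$ such that it lies in the open cone $\mathcal C_k=\{x_N>L_k\ell(x')\}$.

The domain $\Omega_k=\mathcal C_k\cap B_1$ is star-shaped with respect to a small ball about $e_N/2$, hence Lipschitz. The trace $g_k$ of $G_k$ on $\partial\Omega_k$ is Lipschitz and equals $T$ on $\partial\mathcal C_k\cap\overline{B_1}$.

\emph{An energy bound at all scales.} Let $u_k$ be any minimizer in $\Omega_k$ with trace $g_k$. Extend it by $G_k$ to $\R^N$, and put $E(r)=\Dir(u_k,B_r)$. As $\mathcal C_k$ is a cone, $u_k(rx/\abs x)$ is a competitor in $\mathcal C_k\cap B_r$ for a.e.\ $r<1$. Hence $E(r)\le\frac r{N-2}E'(r)$, and $r^{2-N}E(r)$ is nondecreasing on $(0,1]$. Moreover $E(1)\le E_k$, and $E(r)=E(1)+E_k(r^{N-2}-1)$ for $r\ge1$. So the maps $u_{k,r}(x)=u_k(rx)$ satisfy
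\begin{equation}\label{eq:allscales}
\Dir(u_{k,r},B_1)\le E_k\qquad\text{for all }r>0.
\end{equation}

\emph{Conclusion.} Suppose that for infinitely many $k$ some such $u_k$ has a limit at $0$. This limit must be the boundary value $T$. The function $r\mapsto\Phi(u_{k,r})$ is continuous by \eqref{eq:allscales}. It tends to $\Phi(T)$ as $r\to0$ and to $\Phi(G_k)$ as $r\to\infty$. Since $\Phi(G_k)\to\Phi(u_0)$, for large $k$ there is $r_k$ with $\Phi(u_{k,r_k})=c$.

The maps $u_{k,r_k}$ are uniformly bounded, so a subsequence converges weakly to some $v$ with $\Dir(v,B_1)\le E_0$ and $\Phi(v)=c$. Every point with $\ell(x')>0$ lies outside $\mathcal C_k$ for large $k$, so $v=T$ a.e.\ outside $V$. Thus $v\in\X$, a contradiction.
\end{proof}

\subsection{Many sheets}

\begin{lemma}\label{lem:manysheets}
For each $N\ge4$ there is $Q_0(N)$ such that Proposition \ref{prop:criterion} applies, for all $Q\ge Q_0(N)$, to the curve
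\[
\Gamma(t)=\sum_{j=1}^Q\pt{e^{2\pi i(j+t)/Q}}.
\]
\end{lemma}

\begin{proof}
Here $C$ depends only on $N$. The speed of $\Gamma$ is $2\pi/\sqrt Q$, so $E_0\le C/Q$. For $S=\sum_j\pt{s_j}$ let
\[
\Theta(S)=\min\bigl\{1,(4\min_j\abs{s_j}-1)_+\bigr\}\prod_j\frac{s_j}{\abs{s_j}}\in\C,
\]
understood as $0$ if some $s_j=0$. Then $\abs\Theta$ is $4$-Lipschitz and $\Theta$ is $8\sqrt Q$-Lipschitz. Also $\abs{\Theta(S)}=1$ if $\G(S,T)\le\frac12$, and $\Theta(\Gamma(t))=e^{2\pi it}\Theta(T)$.

Write $x=(x_1,\hat x)$. Let $I=(-\frac12,\frac12)$, and let $P\subset\R^{N-1}$ be the ball of radius $\frac18$ about $(\frac14,0,\dots,0)$. Then $I\times P\subset B_1$. With $U=\Theta\circ v$ define
\[
W(\hat x)=\frac1{2\pi}\int_I\im(\overline U\,\partial_1U)\,dx_1,\qquad\Phi(v)=\fint_PW.
\]
This functional is weakly continuous, being the integral of a strongly convergent factor times a weakly convergent one. Clearly $\Phi(T)=0$ and $\Phi(u_0)=1$.

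Let $v\in\X$. Since $\tan\phi_0<1$, we have $v=T$ on the part of $I\times P$ where $\abs{x_1}\ge\frac38$. For $k\ge2$, in the sense of distributions,
\[
\partial_k\im(\overline U\partial_1U)-\partial_1\im(\overline U\partial_kU)=2\im(\overline{\partial_kU}\,\partial_1U).
\]
Writing $U$ in polar form shows that the right side is bounded by $C\abs{D\abs U}\,\abs{DU}\le C\sqrt Q\abs{Dv}^2$. Integrating in $x_1$ gives $W\in W^{1,1}(P)$ and, by Poincar\'e's inequality,
\[
\fint_P\abs{W-\Phi(v)}\le C\int_P\abs{DW}\le C\sqrt Q\,E_0.
\]
For a.e.\ $\hat x$, if $\int_I\abs{\partial_1v}^2dx_1\le\frac14$, then $\G(v,T)\le\frac12$ on $I\times\{\hat x\}$. In that case $U(\cdot,\hat x)$ is a closed curve in the unit circle, and $W(\hat x)\in\Z$. So in any case $\dist(W,\Z)\le2\int_I\abs{\partial_1v}^2dx_1$. Altogether
\[
\dist(\Phi(v),\Z)\le C\sqrt Q\,E_0\le C/\sqrt Q.
\]
For large $Q$ the value $c=\frac12$ is therefore not attained on $\X$.
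\end{proof}

\begin{remark}\label{rem:three}
In $\R^3$ let $V=\{\abs{x_1}<\abs{\hat x}\}$. Let $h$, with values in $[0,1]$, be $0$-homogeneous, Lipschitz on $\partial B_1$, and equal to $0$ on $\{x_1\le-\abs{\hat x}\}$ and to $1$ on $\{x_1\ge\abs{\hat x}\}$. Define $u_0$ and $\X$ as before, with the curve of Lemma \ref{lem:manysheets}. Minimize the energy among the maps in $W^{1,2}(B_1)$ that equal $T$ outside $V$ and $u_0$ on $\partial B_1$, and extend the minimizer $u$ by $u_0$. As in \eqref{eq:allscales}, all rescalings $u(r\,\cdot)$ lie in $\X$. The proof of the lemma applies unchanged. So for large $Q$ we have $\Phi(u(r\,\cdot))>\frac12$ for all $r$, and $u$ is discontinuous at $0$. The boundary data are Lipschitz, and the domain $V\cap B_1$ satisfies an exterior cone condition.
\end{remark}

\subsection{High dimensions}

Let $Q\ge3$ and $q=e^{2\pi i/3}$. Define $A=(A_1,\dots,A_Q)\colon[0,1]\to\C^Q$ by
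\[
A_j(t)=q^j(1-t+tq)\quad(j\le3),\qquad A_j(t)=10j\quad(j>3).
\]
Then $\Gamma=\sum_j\pt{A_j}$ is a closed curve of speed $3$. The points $A_j(t)$ are at mutual distance at least $\sqrt3/2>\frac45$.

\begin{lemma}\label{lem:highdim}
There is an absolute constant $N_0$ such that Proposition \ref{prop:criterion} applies to this curve for all $N\ge N_0$ and $Q\ge3$.
\end{lemma}

\begin{proof}
Let $\Phi(v)=\norm{\G(v,u_0)}_{L^2(B_1)}$, so that $\Phi(u_0)=0<\Phi(T)$. It suffices to show that $v=u_0$ whenever $v\in\X$ and $\Phi(v)$ is small. In this proof $C$ and $C_1$ are absolute constants.

Put $f=\G(v,u_0)$, which vanishes outside $V$. The map $a=A\circ h\colon V\to\C^Q$ is harmonic, since $A$ is affine, and $\abs{Da}=\abs{Du_0}\le6\sqrt N/\abs{x'}$ by \eqref{eq:Dh}. On $V\cap\{f\le\frac15\}$ we can write uniquely $v=\sum_j\pt{a_j+w_j}$ with $\abs w=f$, and there $\abs{Dv}=\abs{Da+Dw}$. Let
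\[
\tilde w=\min\{1,(2-10f)_+\}\,w,
\]
extended by $0$. It is a bounded $W^{1,2}$ function that vanishes outside $V$, and $\abs{D\tilde w}\le3(\abs{Dv}+\abs{Da})$ in $V$. Since $a$ is harmonic and $\partial_ra=0$, integration by parts gives
\begin{equation}\label{eq:orth}
\int_{V\cap B_1}\langle Da,D\tilde w\rangle=0.
\end{equation}
(Cutting off $\tilde w$ on $\{\abs{x'}<\epsilon\}$ produces an error that vanishes with $\epsilon$, as $N\ge4$.)

Where $f\le\frac1{10}$ we have $\tilde w=w$ and $\abs{Dw}\ge\abs{Df}$. Where $f>\frac1{10}$ we use $\abs{Df}^2\le2\abs{Dv}^2+2\abs{Da}^2$ and $2\abs{Da}\abs{D\tilde w}\le\frac12\abs{Dv}^2+C\abs{Da}^2$. In both cases
\[
\abs{Dv}^2\ge\abs{Da}^2+2\langle Da,D\tilde w\rangle+\tfrac14\abs{Df}^2-C\abs{Da}^2\mathbf 1_{\{f>1/10\}}.
\]
Integrate over $V\cap B_1$ and use \eqref{eq:orth} and $\Dir(v,B_1)\le E_0$. With $b=(f-\frac1{20})_+$ we obtain
\begin{equation}\label{eq:stab}
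\int_{B_1}\abs{Df}^2\le C_1N\int_{B_1}\frac{b^2}{\abs{x'}^2}.
\end{equation}
The divergence theorem for $b^2(x',0)/\abs{x'}^2$ and Young's inequality give Hardy's inequality in the form
\[
\int_{B_1}\frac{b^2}{\abs{x'}^2}\le\frac4{(N-3)^2}\int_{B_1}\abs{Db}^2+\frac2{N-3}\int_{\partial B_1}b^2.
\]
As $b=0$ on $B_1\setminus V$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\norm b_{L^2}\le C(N)\abs{\{b>0\}}^{1/N}\norm{Db}_{L^2}.
\]
Here $\abs{\{b>0\}}\le400\,\Phi(v)^2$. So if $\Phi(v)$ is small, depending on $N$, then
\[
\int_{\partial B_1}b^2=\int_{B_1}\bigl(Nb^2+2b\,x\cdot Db\bigr)\le\frac1{N-3}\int_{B_1}\abs{Db}^2.
\]
Now \eqref{eq:stab} becomes $\int\abs{Df}^2\le6C_1N(N-3)^{-2}\int\abs{Df}^2$. For $N\ge N_0$ this forces $Df=0$, and hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $K_0=\max\{N_0,Q_0(4),\dots,Q_0(N_0)\}$. Use Lemma \ref{lem:highdim} if $N\ge N_0$, and Lemma \ref{lem:manysheets} otherwise.
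\end{proof}

\appendix

\section{A Caccioppoli inequality for truncations}

In this appendix $\Omega$ is either $\R^N$ or an epigraph $\Omega_F$, and $u$ is minimizing in $\Omega\cap B_R$. We fix $T$, put $f=\G(u,T)$, and assume that $f\le M$ and that the trace of $f$ on $\partial\Omega\cap B_R$ is at most $\kappa>0$. We extend $f$ by $0$ outside $\Omega$, so that $(f-\kappa)_+\in W^{1,2}(B_R)$. Constants $C$ depend only on $N,Q,n$.

\begin{lemma}\label{lem:cacc}
If $12\kappa<\sep(T)$, then for $0<r<R$
\[
\int_{B_r}\abs{D(f-\kappa)_+}^2+\int_{B_r\cap\{f>3\kappa\}}\abs{Du}^2\le\frac{CM^2}{(R-r)^2}\,\abs{\{f>\kappa\}\cap B_R}.
\]
\end{lemma}

If $\Omega=\R^N$, or if $u$ has trace $T$ on $\partial\Omega\cap B_R$, we may let $\kappa\to0$ and obtain
\begin{equation}\label{eq:energy}
\Dir(u,\Omega\cap B_{R/2})\le CM^2R^{N-2}.
\end{equation}

\begin{proof}
We first build a contraction $H(S,\lambda)$, $\lambda\in[0,1]$, of the ball $\{\G(S,T)\le M\}$ to $T$. Put $H(S,1)=S$ and $H(S,0)=T$. If in addition $\G(S,T)\le3\kappa$, write $S=\sum_i\pt{t_i+y_i}$ with $\sum_i\abs{y_i}^2=\G(S,T)^2$, and put
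\[
H(S,\lambda)=\sum_i\pt{t_i+\lambda y_i}.
\]
By splitting this is well defined. On the set where $H$ has been defined so far,
\[
\G(H(S,\lambda),H(S',\lambda'))\le\G(S,S')+M\abs{\lambda-\lambda'}.
\]
Extend $\bxi\circ H$ componentwise as a Lipschitz function for the metric on the right, and compose with $\brho$. This defines $H$ for all $\lambda$ on the whole ball, with the same inequality up to a factor $C$.

Let $r\le r_1<r_2\le R$, and let $\eta\in C_c^\infty(B_{r_2},[0,1])$ equal $1$ on $B_{r_1}$, with $\abs{D\eta}\le2/(r_2-r_1)$. Set
\[
\psi(t)=\min\{t,\tfrac12(3\kappa-t)_+\},\qquad\lambda=1-\eta+\eta\,\frac{\psi(f)}f,\qquad v=H(u,\lambda),
\]
with $\psi(0)/0=1$. Then $\lambda=1$ where $f\le\kappa$. Moreover $\G(u,v)\le CM(1-\lambda)\le C\frac M\kappa\eta(f-\kappa)_+$, so $v$ is a competitor. Define
\[
\mathcal E=\abs{Df}^2\,\mathbf 1_{\{\kappa<f\le3\kappa\}}+\abs{Du}^2\,\mathbf 1_{\{f>3\kappa\}}.
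\]
On $\{f\le3\kappa\}$ we have $Dv_i=\lambda Du_i+y_i\otimes D\lambda$ and $\sum_iy_i\cdot Du_i=fDf$. Since $\lambda\le1$ and $\abs{Df}\le\abs{Du}$, it follows that
\[
\abs{Dv}^2=\lambda^2(\abs{Du}^2-\abs{Df}^2)+\abs{D(\lambda f)}^2\le\abs{Du}^2-\abs{Df}^2+\abs{D(\lambda f)}^2,
\]
where $\lambda f=(1-\eta)f+\eta\psi(f)$. On $\{f>3\kappa\}$ we have $\lambda=1-\eta$. There $v=T$ in $B_{r_1}$, and $\abs{Dv}\le C(\abs{Du}+M\abs{D\eta})$ in general. As $\psi'=-\frac12$ on $(\kappa,3\kappa)$, we conclude
\[
\abs{Dv}^2-\abs{Du}^2\le
\begin{cases}
-\frac34\mathcal E&\text{in }B_{r_1},\\
C\mathcal E+CM^2\abs{D\eta}^2\mathbf 1_{\{f>\kappa\}}&\text{in }B_{r_2}\setminus B_{r_1}.
\end{cases}
\]
Minimality now gives
\[
\int_{B_{r_1}}\mathcal E\le C\int_{B_{r_2}\setminus B_{r_1}}\mathcal E+\frac{CM^2}{(r_2-r_1)^2}\abs{\{f>\kappa\}\cap B_R}.
\]
Add $C\int_{B_{r_1}}\mathcal E$ to both sides and divide by $C+1$. The coefficient of $\int_{B_{r_2}}\mathcal E$ is then less than $1$, and the standard iteration \cite[Lemma 6.1]{Giusti} removes this term. Finally, the left side of the lemma is at most $2\int_{B_r}\mathcal E$.
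\end{proof}

\begin{lemma}\label{lem:DG}
Let $24\kappa<\sep(T)$. There is $\epsilon=\epsilon(N,Q,n,\kappa/M)>0$ such that $\abs{\{f>\kappa\}\cap B_R}\le\epsilon R^N$ implies $f\le2\kappa$ in $B_{R/2}$.
\end{lemma}

\begin{proof}
Scale to $R=1$. Let $\kappa_j=(2-2^{-j})\kappa$, $r_j=\frac12(1+2^{-j})$ and $m_j=\abs{\{f>\kappa_j\}\cap B_{r_j}}$. Take a cutoff $\zeta$ that equals $1$ on $B_{r_{j+1}}$, is supported in $B_{(r_j+r_{j+1})/2}$, and has $\abs{D\zeta}\le C2^j$. The Sobolev inequality in $W^{1,1}$, the Cauchy--Schwarz inequality and Lemma \ref{lem:cacc} at level $\kappa_j$ give
\[
2^{-j-1}\kappa\,m_{j+1}^{\frac{N-1}N}\le C\int\abs{D(\zeta(f-\kappa_j)_+)}\le C2^jM\,m_j.
\]
So $m_{j+1}\le(C4^jM/\kappa)^{\frac N{N-1}}m_j^{\frac N{N-1}}$. This recursion forces $m_j\to0$ if $m_0$ is small enough.
\end{proof}

\end{document}
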